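\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\grad}{\operatorname{grad}}

\begin{document}

\title[Log Sobolev by integration by parts]{Logarithmic Sobolev inequalities
on Heisenberg groups by two integrations by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gordina and Luo showed that the hypoelliptic heat kernel measure on a
non-isotropic Heisenberg group satisfies a logarithmic Sobolev inequality whose
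constant depends neither on the dimension nor on the symplectic form. Their
starting point is the three-dimensional inequality of H.-Q.~Li, which comes
from sharp heat kernel asymptotics. We prove the whole theorem, including the
three-dimensional case, directly from L\'evy's area formula. One integration by
parts gives a Poincar\'e inequality, and a second one upgrades it to the
logarithmic Sobolev inequality. No Gaussian bounds, Harnack inequalities or
geodesics are used. The infinite-dimensional inequality follows, and the best
uniform constant is shown to lie strictly between $2$ and $146$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Gross's logarithmic Sobolev inequality \cite{Gross} holds for the Gaussian
measure with the same constant in every dimension, and so it survives the
passage to Wiener space. For heat kernel measures on Riemannian manifolds, a
lower Ricci bound gives the same kind of uniformity \cite{BGL}. Heisenberg
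groups admit no such bound, and it is not obvious that the horizontal gradient
alone controls the entropy. This paper gives an elementary proof that it does,
uniformly over the following family of groups.

\begin{definition}\label{d.group}
Given $\alpha_1,\dots,\alpha_n>0$ and $\mathbf v=(x_1,y_1,\dots,x_n,y_n)$, put
\begin{equation}\label{e.omega}
\omega(\mathbf v,\mathbf v')=\sum_{i=1}^n\alpha_i(x_iy_i'-x_i'y_i).
\end{equation}
The \emph{non-isotropic Heisenberg group} $\He^n_\omega$ is $\R^{2n}\times\R$
with the product
\begin{equation}\label{e.law}
(\mathbf v,z)\star(\mathbf v',z')
=\left(\mathbf v+\mathbf v',\,z+z'+\tfrac12\omega(\mathbf v,\mathbf v')\right).
\end{equation}
We write $\He^1$ when $n=1$ and $\alpha_1=1$. It is convenient to allow
$\alpha_i=0$ as well, and we do so throughout.
\end{definition}

Gordina and Luo \cite[Theorem 4.5]{GL} proved that the heat kernel measure
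$\mu_t^\omega$ on $\He^n_\omega$ satisfies
\begin{equation}\label{e.intro}
\Ent_{\mu_t^\omega}(f^2)\leqslant C_0\,t\int|\nabla^\omega f|^2\,d\mu_t^\omega ,
\end{equation}
where $\nabla^\omega$ is the horizontal gradient and $C_0$ is the constant for
$\He^1$ at time $1$. The reduction to $\He^1$ is a short tensorization argument,
used earlier for isotropic groups by Hebisch and Zegarli\'nski \cite{HZ}. The
difficulty is to show that $C_0<\infty$, and for this \cite{GL} quotes
\cite{Li,HZ}.

We recall how this difficulty has been handled. Driver and Melcher \cite{DM}
proved $|\nabla P_tf|^q\leqslant K_qP_t(|\nabla f|^q)$ for the heat semigroup
on $\He^1$ and $q>1$, which gives a Poincar\'e inequality. H.-Q.~Li \cite{Li}
reached $q=1$, and hence $C_0<\infty$, through precise asymptotics of the heat
kernel. Bakry, Baudoin, Bonnefont and Chafa\"i \cite{BBBC} gave two shorter
proofs of Li's bound. Both use the sharp kernel estimates, as does the approach
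by $U$-bounds in \cite{HZ}. Li's bound was extended to $H$-type groups by
Eldredge \cite{Eldredge} and to non-isotropic groups by Zhang \cite{Zhang}.
Very recently Baudoin and Yang \cite{BY} proved it on every Carnot group without
asymptotics. Their route passes through Cheng--Yau and Li--Yau inequalities,
Gaussian bounds and a weighted Poincar\'e inequality. The random walk method of
Bonnefont, Chafa\"i and Herry \cite{BCH} is short, but it leaves a vertical
derivative on the right side.\footnote{The preprint \cite{U} announces a short
stochastic proof. We have not been able to examine it in full. Its conclusion
appears to carry the Gaussian constant, which is $2$ in our normalization, and
Proposition~\ref{p.lower} shows that \eqref{e.intro} fails with that constant.}

Our proof does not go through Li's bound. With $\mu$ the heat kernel measure on
$\He^1$ at time $1$, we use only the weaker estimate
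\begin{equation}\label{e.weak}
|\nabla P_1f|(e)\leqslant\int|\nabla f|\,d\mu+\sqrt{2\pi}\int|f-c|\,d\mu,
\qquad c\in\R,
\end{equation}
which is a single integration by parts. To deduce Li's bound from
\eqref{e.weak} one needs an $L^1$ Cheeger inequality for $\mu$, and this is the
hard step. But for the logarithmic Sobolev inequality we may take
$f=\varphi^2$ and $c=(\int\varphi\,d\mu)^2$. The last term in \eqref{e.weak} is
then controlled by the $L^2$ Poincar\'e inequality for $\varphi$, which comes
from one more integration by parts.

The closest earlier work is \cite{BBBC}. Our proof of the Poincar\'e inequality
is the commutator argument of \cite[Section 4]{BBBC}. Estimate \eqref{e.weak}
condenses into one formula the idea, from \cite[Section 5.1]{BBBC}, of using
rotational symmetry away from the vertical axis and a bound on the vertical
logarithmic derivative of the kernel near it. Our contribution is twofold. We
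show that the Cheeger inequality of \cite{BBBC} can be dropped, together with
the geodesic coordinates, local $L^1$ Poincar\'e inequality and two-sided kernel
bounds behind it. We also obtain the two remaining facts about the kernel
directly from L\'evy's formula. We do not recover Li's bound itself.

Section~\ref{s.prelim} fixes notation and proves these facts about the kernel.
Section~\ref{s.H1} treats $\He^1$, and Section~\ref{s.Hn} completes the proof of
\eqref{e.intro}. Apart from textbook probability, these sections quote only
L\'evy's formula and the subadditivity of entropy. Section~\ref{s.infinite}
passes to infinite dimensions. Appendix~\ref{s.constant}, on which nothing else
depends, shows that $2<C_0<146$.

\section{Preliminaries}\label{s.prelim}

\subsection{Horizontal gradient and heat kernel measure}

The group $\He^n_\omega$ has identity $e=(\mathbf 0,0)$, dilations
$\delta_\lambda(\mathbf v,z)=(\lambda\mathbf v,\lambda^2z)$ and left-invariant
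horizontal vector fields
\[
X_i=\partial_{x_i}-\frac{\alpha_i}{2}y_i\partial_z,\qquad
Y_i=\partial_{y_i}+\frac{\alpha_i}{2}x_i\partial_z .
\]
Put $\nabla^\omega f=(X_1f,Y_1f,\dots,X_nf,Y_nf)$ and
$\Delta^\omega=\sum_i(X_i^2+Y_i^2)$. If $B$ is a standard Brownian motion in
$\R^{2n}$, then
\begin{equation}\label{e.BM}
g_t=\left(B_t,\ \frac12\int_0^t\omega(B_s,dB_s)\right)
\end{equation}
is the diffusion started at $e$ with generator $\frac12\Delta^\omega$. Its law
is the \emph{heat kernel measure} $\mu_t^\omega$. For a probability measure
$\nu$ and $f\geqslant0$ we write
$\Ent_\nu(f)=\int f\log f\,d\nu-\int f\,d\nu\,\log\int f\,d\nu$.

\begin{definition}
We say that $\operatorname{LSI}(C,\mu_t^\omega)$ holds if
\begin{equation}\label{e.LSI}
\Ent_{\mu_t^\omega}(f^2)\leqslant C\int|\nabla^\omega f|^2\,d\mu_t^\omega
\qquad\text{for all }f\in C_c^\infty(\He^n_\omega).
\end{equation}
The least such $C\in[0,\infty]$ for $\He^1$ and $t=1$ is denoted by $C_0$.
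\end{definition}

\begin{remark}\label{r.cutoff}
Let $\cP$ be the class of smooth real functions which, with each of their
derivatives, grow at most polynomially. Inequality \eqref{e.LSI} extends to
$f\in\cP$. Indeed, take $\chi\in C_c^\infty$ equal to $1$ near $e$, apply
\eqref{e.LSI} to $f\cdot(\chi\circ\delta_{1/R})$, and let $R\to\infty$.
Dominated convergence applies because $\mu_t^\omega$ has moments of all orders.
\end{remark}

\subsection{The heat kernel on $\He^1$}

On $\He^1$ we drop the indices. We write $\mu$ for the heat kernel measure at
time $1$, and put $v=(x,y)$, $r=|v|$ and $Z=\partial_z=XY-YX$. The heat semigroup
is
\begin{equation}\label{e.Pt}
P_tf(g)=\E f(g\star g_t)=\int f(g\star\delta_{\sqrt t}h)\,d\mu(h).
\end{equation}
It preserves $\cP$, with bounds locally uniform in $t$, and on this class
$\partial_tP_tf=\frac12\Delta P_tf=\frac12P_t\Delta f$.

L\'evy's area formula \cite{Levy} states that under $\mu$ the variable $v$ has
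density $\gamma(v)=(2\pi)^{-1}e^{-r^2/2}$, and
\begin{equation}\label{e.Levy}
\E_\mu\left[e^{i\lambda z}\,\middle|\,v\right]
=\frac{s}{\sinh s}\,\exp\left(-\frac{r^2}{2}(s\coth s-1)\right),
\qquad s=\frac\lambda2 .
\end{equation}

\begin{lemma}\label{l.kernel}
The measure $\mu$ has a strictly positive Schwartz density $p$, which depends
only on $r$ and $z$. Moreover,
\[
|Zp|\leqslant2\pi p
\qquad\text{and}\qquad
\kappa:=\int y^2\,\frac{|\nabla p|^2}{p}\,dg<\infty ,
\]
where $dg$ is Lebesgue measure.
\end{lemma}

\begin{proof}
The function $s\coth s$ is at least $1$, and its derivatives are bounded. So
$\gamma(v)$ times \eqref{e.Levy} is a Schwartz function of $(v,\lambda)$, radial
in $v$. Its inverse Fourier transform in $\lambda$ is $p$.

Next we use the classical splitting of \eqref{e.Levy}; see for instance
\cite{RW}. The first factor is the characteristic function of the logistic
density $\ell(z)=\frac\pi2\cosh^{-2}(\pi z)$. By the partial fraction expansion
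of $\coth$, the second factor equals
\[
\prod_{k\geqslant1}\exp\left(r^2\left(\frac{\pi^2k^2}{\pi^2k^2+s^2}-1\right)\right).
\]
Each term is the characteristic function of a compound Poisson law with Laplace
jumps. By the continuity theorem, the product is the characteristic function of
a probability measure $\sigma_v$. Hence
\begin{equation}\label{e.conv}
p(v,z)=\gamma(v)\,(\ell*\sigma_v)(z).
\end{equation}
Since $\ell>0$ and $|\ell'|\leqslant2\pi\ell$, we get $p>0$ and
$|Zp|\leqslant2\pi p$.

Finally, let $F>0$ have Euclidean Hessian bounded by $M$. Minimizing
$F(a)+\partial F(a)\cdot h+\frac M2|h|^2\geqslant F(a+h)>0$ over $h$ gives
Glaeser's inequality $|\partial F|^2\leqslant2MF$. Taking
$F=(1+r^2+z^2)^{2N}p$, we see that $(1+r^2+z^2)^N\sqrt p$ has bounded Euclidean
gradient for every $N$. So $\sqrt p$ and its first derivatives decay faster than
any power, and $\kappa=4\int y^2|\nabla\sqrt p|^2\,dg$ is finite.
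\end{proof}

\section{Logarithmic Sobolev inequality on $\He^1$}\label{s.H1}

Since $(\varepsilon,0,0)\star(x,y,z)=(x+\varepsilon,y,z+\varepsilon y/2)$,
differentiating \eqref{e.Pt} at $e$ gives
\begin{equation}\label{e.Lambda}
\Lambda(f):=XP_1f(e)=\int(Xf+yZf)\,d\mu,\qquad f\in\cP .
\end{equation}
The task is to remove the vertical derivative from this linear functional.
Below, $\|\cdot\|$ is the norm of $L^2(\mu)$. Integrations by parts produce no
boundary terms, because $p$ is a Schwartz function and the test functions are in
$\cP$.

\subsection{Semigroup interpolation}

The first lemma is the standard Bakry--\'Emery argument, as used on $\He^1$ in
\cite{DM,BBBC}.

\begin{lemma}\label{l.interp}
Let either $\Phi(a)=a^2$ and $\mathcal F=\cP$, or $\Phi(a)=a\log a$ and
$\mathcal F=\{f\in\cP:\inf f>0\}$. Suppose that
\begin{equation}\label{e.hyp}
\Phi''\left(\int f\,d\mu\right)\Lambda(f)^2\leqslant K\int\Phi''(f)|\nabla f|^2\,d\mu
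\qquad\text{for all }f\in\mathcal F .
\end{equation}
Then for all $f\in\mathcal F$
\[
\int\Phi(f)\,d\mu-\Phi\left(\int f\,d\mu\right)
\leqslant\frac K2\int\Phi''(f)|\nabla f|^2\,d\mu .
\]
\end{lemma}

\begin{proof}
Rotations about the $z$-axis are automorphisms which preserve $\mu$ and the
length of the horizontal gradient. Composing $f$ with a suitable rotation, we
may therefore replace $\Lambda(f)^2$ in \eqref{e.hyp} by $|\nabla P_1f(e)|^2$.
Apply the result to $h\mapsto f(g\star\delta_{\sqrt t}h)$. Both sides acquire a
factor $t$, so at every point $g$
\[
\Phi''(P_tf)\,|\nabla P_tf|^2\leqslant K\,P_t\left(\Phi''(f)|\nabla f|^2\right).
\]
With $u_s=P_{1-s}f$, the heat equation and the chain rule now give
\[
\frac{d}{ds}P_s\left(\Phi(u_s)\right)
=\frac12P_s\left(\Phi''(u_s)|\nabla u_s|^2\right)
\leqslant\frac K2P_1\left(\Phi''(f)|\nabla f|^2\right).
\]
Evaluate at $e$ and integrate over $0<s<1$.
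\end{proof}

\subsection{Two integrations by parts}

The first integration by parts uses the commutator.

\begin{lemma}[Poincar\'e inequality]\label{l.Poincare}
For $f\in\cP$ we have $\|f-\int f\,d\mu\|\leqslant\sqrt\kappa\,\|\nabla f\|$.
\end{lemma}

\begin{proof}
Substitute $Z=XY-YX$ in \eqref{e.Lambda} and integrate by parts:
\[
\Lambda(f)=\int\left[\left(2+y\frac{Yp}{p}\right)Xf-y\frac{Xp}{p}\,Yf\right]d\mu .
\]
The vector of coefficients has squared $L^2(\mu)$ norm
$4+4\int y\,Yp\,dg+\kappa=\kappa$. Thus
$\Lambda(f)^2\leqslant\kappa\|\nabla f\|^2$, and Lemma~\ref{l.interp} applies
with $\Phi(a)=a^2$ and $K=\kappa$.
\end{proof}

The second uses the rotation field $\Theta=x\partial_y-y\partial_x$. It produces
bounded coefficients, at the price of a term of order zero.

\begin{lemma}\label{l.rotation}
For $f\in\cP$ and $c\in\R$,
\[
|\Lambda(f)|\leqslant\int|\nabla f|\,d\mu+\sqrt{2\pi}\int|f-c|\,d\mu .
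\]
\end{lemma}

\begin{proof}
Let $w=(r^2+1/\pi)^{-1}$. Since $xY-yX=\Theta+\frac12r^2Z$, we have
\[
Z=2w\,(xY-yX)-2w\,\Theta+\frac w\pi\,Z .
\]
Substitute this in \eqref{e.Lambda} and integrate the last two terms by parts.
As $\Theta p=\Theta w=0$ and $\Theta y=x$, the result is
\begin{equation}\label{e.key}
\Lambda(f)=\int\left[(1-2y^2w)\,Xf+2xyw\,Yf\right]d\mu+\int\psi f\,d\mu,
\qquad
\psi=w\left(2x-\frac y\pi\,\frac{Zp}{p}\right).
\end{equation}
Here $(1-2y^2w)^2+(2xyw)^2=1-4y^2w(1-r^2w)\leqslant1$. By Lemma~\ref{l.kernel},
\[
|\psi|\leqslant2w\,(|x|+|y|)\leqslant\frac{2\sqrt2\,r}{r^2+1/\pi}\leqslant\sqrt{2\pi}.
\]
Since $\Lambda(f)=\Lambda(f-c)$, it remains to apply \eqref{e.key} to $f-c$.
\end{proof}

\subsection{From the Poincar\'e to the logarithmic Sobolev inequality}

\begin{theorem}\label{t.H1}
We have $C_0\leqslant2\left(1+\sqrt{2\pi\kappa}\right)^2<\infty$.
\end{theorem}

\begin{proof}
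Let $f\in\cP$ with $\inf f>0$, and put $\varphi=\sqrt f\in\cP$ and
$m=\int\varphi\,d\mu$. The Cauchy--Schwarz inequality and
Lemma~\ref{l.Poincare} give
\[
\int|\nabla f|\,d\mu\leqslant2\|\varphi\|\,\|\nabla\varphi\|,\qquad
\int|f-m^2|\,d\mu\leqslant\|\varphi+m\|\,\|\varphi-m\|
\leqslant2\sqrt\kappa\,\|\varphi\|\,\|\nabla\varphi\| .
\]
By Lemma~\ref{l.rotation} with $c=m^2$, and with $K=(1+\sqrt{2\pi\kappa})^2$,
\[
\Lambda(f)^2\leqslant4K\,\|\varphi\|^2\|\nabla\varphi\|^2
=K\int f\,d\mu\int\frac{|\nabla f|^2}{f}\,d\mu .
\]
This is \eqref{e.hyp} for $\Phi(a)=a\log a$. Therefore
$\Ent_\mu(f)\leqslant\frac K2\int|\nabla f|^2/f\,d\mu$. Given
$u\in C_c^\infty(\He^1)$, take $f=u^2+\varepsilon$, note that
$|\nabla f|^2/f\leqslant4|\nabla u|^2$, and let $\varepsilon\to0$.
\end{proof}

\section{Logarithmic Sobolev inequalities on $\He^n_\omega$}\label{s.Hn}

We now prove the main theorem. This step follows \cite[Section 7]{HZ} and
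\cite[Section 5]{GL}. It uses the subadditivity of entropy
\cite[Proposition 5.6]{Ledoux}: for $F\geqslant0$ on $(\He^1)^n$,
\begin{equation}\label{e.subadd}
\Ent_{\mu^{\otimes n}}(F)\leqslant\sum_{i=1}^n\int\Ent^{(i)}_\mu(F)\,d\mu^{\otimes n},
\end{equation}
where $\Ent^{(i)}_\mu$ is taken in the $i$th variable with the others fixed.

\begin{theorem}\label{t.main}
For every $n\geqslant1$, every $\omega$ and every $t>0$, the inequality
$\operatorname{LSI}(C_0t,\mu_t^\omega)$ holds on $\He^n_\omega$. Here $C_0$ is
the best constant for $\He^1$ at time $1$. It is finite, and it does not depend
on $n$ or $\omega$.
\end{theorem}

\begin{proof}
Finiteness is Theorem~\ref{t.H1}. Define $\Pi:(\He^1)^n\to\He^n_\omega$ by
\[
\Pi\left((v_1,z_1),\dots,(v_n,z_n)\right)
=\left(\sqrt t\,v_1,\dots,\sqrt t\,v_n,\ t\sum_{i=1}^n\alpha_iz_i\right).
\]
The $n$ planar components of $B$ in \eqref{e.BM} are independent, so by Brownian
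scaling $\Pi$ carries $\mu^{\otimes n}$ to $\mu_t^\omega$. Let
$f\in C_c^\infty(\He^n_\omega)$. By the chain rule, the horizontal gradient of
$f\circ\Pi$ in the $i$th variable is $\sqrt t\,(X_if,Y_if)\circ\Pi$. As a
function of that variable, $f\circ\Pi$ lies in $\cP$. Hence \eqref{e.subadd} and
Remark~\ref{r.cutoff} give
\[
\Ent_{\mu_t^\omega}(f^2)=\Ent_{\mu^{\otimes n}}\left((f\circ\Pi)^2\right)
\leqslant C_0t\sum_{i=1}^n\int\left((X_if)^2+(Y_if)^2\right)d\mu_t^\omega .
\qedhere
\]
\end{proof}

\section{Logarithmic Sobolev inequalities on infinite-dimensional Heisenberg
groups}\label{s.infinite}

For completeness we deduce the infinite-dimensional theorem of
\cite[Section 6]{GL}, by the approximation method of \cite{DG,GL}.

Let $(W,H)$ be an abstract Wiener space with Brownian motion $B$, and let
$\omega$ be a continuous skew-symmetric bilinear form on $W$. Give $G=W\times\R$
the product \eqref{e.law}. Let $H_*$ be the dense subspace of those $h\in H$ for
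which $\langle\cdot,h\rangle_H$ extends continuously to $W$. Given an
orthonormal basis $\{e_j\}\subset H_*$ of $H$, put
$Q_nw=\sum_{j\leqslant2n}\langle w,e_j\rangle_He_j$, and let $g_t^n$ be the
process \eqref{e.BM} driven by $Q_nB$. We quote the construction of the heat
kernel measure from \cite[Section 4]{DG} and \cite[Proposition 5.4]{BGM}:
\begin{equation}\label{e.approx}
g_t^n\longrightarrow g_t\quad\text{in }L^q\text{ for every }q<\infty,
\end{equation}
where the $G$-valued random variable $g_t$ does not depend on the basis. Its law
is $\nu_t$.

A \emph{cylinder polynomial} is a function $f(w,z)=F(Q_kw,z)$, for some such
basis, some $k$ and some polynomial $F$. Its horizontal gradient
$\grad_Hf:G\to H$ is given by
\begin{equation}\label{e.grad}
\langle\grad_Hf(w,z),h\rangle_H=\partial_hf(w,z)+\tfrac12\omega(w,h)\,\partial_zf(w,z).
\end{equation}
As in \cite{GL}, $\mathcal E_t$ denotes the closure in $L^2(\nu_t)$ of the form
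$\int\|\grad_Hf\|_H^2\,d\nu_t$ on cylinder polynomials.

\begin{theorem}
For every $t>0$ and $f\in\mathcal D(\mathcal E_t)$ we have
$\Ent_{\nu_t}(f^2)\leqslant C_0t\,\mathcal E_t(f,f)$.
\end{theorem}

\begin{proof}
Let $f$ first be a cylinder polynomial. In a suitable orthonormal basis of
$Q_nH$, the restriction of $\omega$ has the form \eqref{e.omega} with
$\alpha_i\geqslant0$. On the group $Q_nH\times\R$ the function $f$ is a
polynomial with horizontal gradient $Q_n\grad_Hf$. By Theorem~\ref{t.main} and
Remark~\ref{r.cutoff},
\[
\Ent\left(f^2(g_t^n)\right)\leqslant C_0t\,\E\,\|\grad_Hf(g_t^n)\|_H^2 .
\]
By \eqref{e.grad} and the continuity of $\omega$, the functions $f^2$,
$f^2\log f^2$ and $\|\grad_Hf\|_H^2$ are continuous on $G$ and grow at most
polynomially. So \eqref{e.approx} allows us to let $n\to\infty$.

For general $f$, choose cylinder polynomials converging to $f$ in the form norm
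and almost everywhere. Since $a\log a$ is bounded below, Fatou's lemma gives the
claim.
\end{proof}

\appendix

\section{The size of the constant}\label{s.constant}

\begin{proposition}
We have $\kappa<9$, and hence $C_0<2(1+\sqrt{18\pi})^2<146$.
\end{proposition}

\begin{proof}
We use a weighted version of a computation in \cite[Section 3]{BBBC}. Let
$D=x\partial_x+y\partial_y+2z\partial_z$. The heat kernel at time $t$ is
$t^{-2}p\circ\delta_{1/\sqrt t}$, so the heat equation reads $\Delta p=-4p-Dp$.
For the rapidly decreasing function $\eta=p\log p$ this gives
\[
\frac{|\nabla p|^2}{p}=\Delta\eta+(D+4)\eta+4p .
\]
Integrate against $\frac12r^2\,\chi\circ\delta_{1/R}$, with $\chi$ as in
Remark~\ref{r.cutoff}, move the derivatives off $\eta$, and let $R\to\infty$.
The adjoint of $D+4$ is $-D$, so by rotational symmetry
\[
\kappa=\int\frac{r^2}{2}\,\frac{|\nabla p|^2}{p}\,dg=4+\int(2-r^2)\,\eta\,dg .
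\]
Write $p=\gamma(v)q_v(z)$ and $S(v)=\log\frac\pi2-\int q_v\log q_v\,dz$. By
\eqref{e.conv} we have $q_v\leqslant\pi/2$, so $S\geqslant0$. By \eqref{e.Levy},
$q_v$ has variance $(1+r^2)/12$. The Gaussian maximizes differential entropy for
a given variance, so $S\leqslant\frac12\log\left(b(1+r^2)\right)$ with
$b=\pi^3e/24<3.6$. Since $\int r^2\gamma\,dv=2$ and $\int r^4\gamma\,dv=8$,
\[
\kappa=6+\int(r^2-2)\,S\,\gamma\,dv
\leqslant6+\int\log\left(b(1+r^2)\right)\frac{r^2}{2}\,\gamma\,dv
\leqslant6+\log(5b)<9 .
\]
The second inequality is Jensen's, for the probability density
$\frac12r^2\gamma$.
\end{proof}

\begin{proposition}\label{p.lower}
We have $C_0>2$.
\end{proposition}

\begin{proof}
Suppose $C_0\leqslant2$. Apply \eqref{e.LSI} to $1+\varepsilon f$ with
$f\in C_c^\infty(\He^1)$, and let $\varepsilon\to0$. This gives
$\|f-\int f\,d\mu\|\leqslant\|\nabla f\|$, which extends to $\cP$ by cutting
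off. Equality holds for $f=x$. The first variation at $x$ therefore vanishes,
that is, $\int Xf\,d\mu=\int xf\,d\mu$ for all $f\in\cP$. Thus $Xp=-xp$, and in
the same way $Yp=-yp$. Then $Zp=XYp-YXp=0$, which is impossible for a
probability density.
\end{proof}

\end{document}
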